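\documentclass{llncs}
\usepackage{amsmath,amssymb,boxedminipage}
\usepackage[T1]{fontenc}

\newcommand{\NP}{{\sf NP}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. }{\itshape #2}\\}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1. }{\itshape #2}\par\medskip\noindent}

\title{Classifying Subset Vertex Cover\\ for $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Subset Vertex Cover} problem asks for a smallest set of vertices that covers every edge incident to a given set of terminals.
On $H$-free graphs it is known to be \NP-complete if~$H$ contains a cycle, an induced claw or an induced~$2P_3$, while infinitely many other cases, including $H=P_5$ and $H=P_6$, were open.
We prove that for every $s\geq 0$ the problem can be solved in $n^{O(\log^2 n)}$ time on $(sP_2+P_6)$-free graphs, even with vertex weights.
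This covers all the open cases and yields a complete dichotomy: for every graph~$H$, {\sc Subset Vertex Cover} on $H$-free graphs is quasi-polynomial-time solvable or \NP-complete.
We also give a polynomial-time algorithm for $(sP_2+P_3)$-free graphs for every~$s$; this was previously known only for $s\leq 1$.
\end{abstract}

\section{Introduction}\label{s-intro}

In a graph transversal problem we look for a small set of vertices that meets all subgraphs of some kind, such as all edges or all cycles.
In the \emph{subset} variant we are also given a set of \emph{terminals}, and only the subgraphs that contain a terminal need to be met.
We consider the most basic problem of this type.
Let $G=(V,E)$ be a graph and let $T\subseteq V$.
A set $S\subseteq V$ is a \emph{$T$-vertex cover} if it contains an end-vertex of every edge that has an end-vertex in~$T$.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
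{\sc Subset Vertex Cover}\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & a graph $G=(V,E)$, a set $T\subseteq V$ and an integer~$k$.\\
\textit{Question:} & does~$G$ have a $T$-vertex cover of size at most~$k$?
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
In {\sc Weighted Subset Vertex Cover} the vertices have non-negative integer weights, and~$k$ bounds the total weight of the cover.

{\sc Subset Vertex Cover} was introduced by Brettell, Johnson, Paesani and Paulusma~\cite{BJPP22}, who used it as a subroutine for {\sc Subset Feedback Vertex Set} and {\sc Subset Odd Cycle Transversal}.
The case $T=V$ is {\sc Vertex Cover}, so the problem is \NP-complete and it is natural to restrict the input.
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$.

For several related problems, it is now known exactly which graphs~$H$ lead to \NP-completeness, assuming that not all of~\NP\ can be solved in quasi-polynomial time.
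{\sc Vertex Cover} is quasi-polynomial-time solvable on $H$-free graphs if every connected component of~$H$ is a path or a subdivided claw~\cite{GLMPPR24}, and it is \NP-complete otherwise~\cite{Al82}.
A dichotomy of the same kind was recently proved for {\sc Odd Cycle Transversal}~\cite{GLMN26}, and {\sc Subset Feedback Vertex Set} has also been classified~\cite{PPR22}.
For {\sc Subset Vertex Cover}, Brettell, Oostveen, Pandey, Paulusma, Rauch and van Leeuwen~\cite{BOPPRL} obtained a partial classification, which left the following question open:

\medskip
\noindent
{\it For which graphs~$H$ is {\sc Subset Vertex Cover} \NP-complete on $H$-free graphs?}

\medskip
\noindent
We answer this question. We first describe what was known.\footnote{The path on~$r$ vertices is denoted by~$P_r$, and the claw is the star~$K_{1,3}$. We write $G+H$ for the disjoint union of~$G$ and~$H$, and~$sG$ for the disjoint union of~$s$ copies of~$G$.}

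\subsection{The Graph $H$ Contains a Cycle, Claw or $2P_3$}

If~$H$ has a cycle, then {\sc Vertex Cover} is already \NP-complete on $H$-free graphs~\cite{Po74}.
Brettell et al.~\cite{BOPPRL} proved that {\sc Subset Vertex Cover} is \NP-complete on claw-free graphs and on $2P_3$-free graphs, although {\sc Vertex Cover} is polynomial-time solvable on both classes.

\begin{theorem}[\cite{BOPPRL,Po74}]\label{t-hard}
If~$H$ contains a cycle, an induced claw or an induced~$2P_3$, then {\sc Subset Vertex Cover} is \NP-complete on $H$-free graphs.
\end{theorem}

\subsection{The Graph $H$ Is a $2P_3$-Free Linear Forest}\label{s-forest}

Suppose that Theorem~\ref{t-hard} does not apply to~$H$.
Then~$H$ is a \emph{linear forest}, that is, a disjoint union of paths.
At most one of these paths has more than two vertices, and none has more than six, as~$P_7$ contains an induced~$2P_3$.
Hence~$H$ is an induced subgraph of $sP_2+P_6$ for some~$s$.

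For every~$s$, {\sc Subset Vertex Cover} is polynomial-time solvable on $(sP_1+P_4)$-free graphs~\cite{BJPP22}, and on $sP_2$-free graphs and $(sP_1+P_2+P_3)$-free graphs~\cite{BOPPRL}.
This leaves three infinite families of open cases, which are listed in~\cite{BOPPRL} and in the last three rows of Table~\ref{t-table}.

\subsection{Our Results}

In Section~\ref{s-p3} we give a polynomial-time algorithm for $(sP_2+P_3)$-free graphs.
In Section~\ref{s-p6} we give a quasi-polynomial-time algorithm for $P_6$-free graphs, and in Section~\ref{s-sp2p6} we extend it to $(sP_2+P_6)$-free graphs.
This leads to our main result.

\begin{theorem}\label{t-main}
Let~$H$ be a graph.
If~$H$ is an induced subgraph of $sP_2+P_6$ for some $s\geq 0$, then {\sc Weighted Subset Vertex Cover} can be solved in $n^{O(\log^2 n)}$ time on $H$-free graphs with~$n$ vertices.
Otherwise, even {\sc Subset Vertex Cover} is \NP-complete on $H$-free graphs.
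\end{theorem}

\noindent
Thus Theorem~\ref{t-hard} lists all the \NP-complete cases, unless every problem in~\NP\ has a quasi-polynomial-time algorithm.
Under the same assumption, {\sc Subset Vertex Cover} is \NP-complete on $P_r$-free graphs if and only if $r\geq 7$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
the graph~$H$ & previously & this paper\\
\hline
contains a cycle, claw or $2P_3$ & \NP-c~\cite{BOPPRL,Po74} & \\
\hline
$sP_2$,\; $sP_1+P_2+P_3$ or $sP_1+P_4$ & P~\cite{BJPP22,BOPPRL} & \\
\hline
$rP_1+sP_2+P_3$ with $s\geq 2$ & open & P\\
\hline
$rP_1+sP_2+P_4$ with $s\geq 1$ & open & QP\\
\hline
$rP_1+sP_2+P_5$ or $rP_1+sP_2+P_6$\; & open & QP\\
\hline
\end{tabular}
\vspace*{2mm}
\caption{The complexity of {\sc Subset Vertex Cover} on $H$-free graphs. Here $r,s\geq 0$ unless stated otherwise, and QP stands for quasi-polynomial time.}\label{t-table}
\end{table}

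Our algorithm for $P_6$-free graphs has two ingredients.
The first is to branch on a vertex whose neighbourhood meets a constant fraction of some family of objects.
Gartland and Lokshtanov~\cite{GL20} used such branching to solve {\sc Vertex Cover} on $P_r$-free graphs in quasi-polynomial time, and one of our two branching rules is the rule of Pilipczuk, Pilipczuk and Rz\k{a}\.{z}ewski~\cite{PPR21}.
In those papers, branching continues until the graph falls apart into small connected components.
We cannot rely on this (see Remark~\ref{r-probe}).
The second ingredient is a different stopping condition.
We identify certain \emph{bad} edges between terminals and show that branching removes them quickly.
Once they are gone, each non-trivial connected component of~$G[T]$ can be replaced by one suitably weighted vertex, and what remains is a problem on a bipartite graph.

\begin{remark}\label{r-probe}
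Deleting all edges between non-terminals turns an instance of {\sc Subset Vertex Cover} into an equivalent instance of {\sc Vertex Cover}, but it does not preserve $H$-freeness.
Every bipartite graph arises in this way from a $2P_2$-free graph: let one partition class be~$T$ and make the other a clique.
Hence the algorithms of~\cite{GL20,GLMPPR24,PPR21} cannot be applied to the resulting graph.
\end{remark}

\section{Preliminaries}\label{s-pre}

Let $G=(V,E)$ be a graph and let $X\subseteq V$.
We write~$G[X]$ for the subgraph induced by~$X$ and $G-X$ for $G[V\setminus X]$.
The set~$X$ is \emph{connected} if~$G[X]$ is connected, and we identify a connected component with its vertex set.
We let~$N(X)$ be the set of vertices outside~$X$ that have a neighbour in~$X$, and we let $N[X]=X\cup N(X)$.
We use the same notation for single vertices and for edges, which we view as sets of size~$2$.
Two disjoint sets are \emph{complete} to each other if all possible edges between them are present, and \emph{anti-complete} if none are.
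A vertex $u\notin X$ is \emph{mixed} on~$X$ if it has both a neighbour and a non-neighbour in~$X$.
If~$u$ is mixed on a connected set~$X$, then~$u$ is mixed on some edge of~$G[X]$.
Logarithms have base~$2$.

Now fix a set~$T$ of terminals and a weight function~$w$.
An induced subgraph of~$G$ inherits its terminals and weights from~$G$, and we keep writing~$T$ for its set of terminals.
In our running times we omit a factor polynomial in the encoding length of the weights.

The \emph{conflict graph}~$G_T$ is obtained from~$G$ by deleting every edge with no end-vertex in~$T$.
A set is \emph{$T$-independent} if it is an independent set of~$G_T$, or equivalently, if its complement is a $T$-vertex cover.
We write~$\alpha(F)$ for the maximum weight of an independent set in a weighted graph~$F$, and we let $\opt(G)=\alpha(G_T)$.
To solve {\sc Weighted Subset Vertex Cover} it suffices to compute $\opt(G)$.

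A \emph{terminal edge} is an edge with both end-vertices in~$T$.
It is well known that~$\alpha(F)$ can be computed in polynomial time if~$F$ is bipartite (see, for example,~\cite{Sc03}).
If~$G$ has no terminal edges, then~$G_T$ is bipartite, so we have the following.

\begin{lemma}\label{l-bip}
If~$G$ has no terminal edges, then $\opt(G)$ can be computed in polynomial time.
\end{lemma}

For a vertex~$v$, let~$C(v)$ be the closed neighbourhood of~$v$ in~$G_T$.
So $C(v)=N[v]$ if $v\in T$, and $C(v)=\{v\}\cup (N(v)\cap T)$ otherwise.
We \emph{branch on~$v$} by using the identity
\[
\opt(G)=\max\{\opt(G-v),\; w(v)+\opt(G-C(v))\}.
\]
The first branch \emph{rejects}~$v$ and the second \emph{accepts}~$v$.
We say that~$v$ \emph{hits} a terminal edge~$e$ if $e\cap N[v]\neq\emptyset$.
In that case $e\cap C(v)\neq\emptyset$, whether or not~$v$ is a terminal.
Hence accepting~$v$ destroys every terminal edge that~$v$ hits.

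\begin{lemma}\label{l-tree}
Consider a branching tree for a graph on~$n$ vertices.
If at most~$r$ vertices are accepted along each path from the root, then the tree has at most $(n+1)^{r+1}$ nodes.
\end{lemma}

\begin{proof}
Each branch deletes a vertex, so the tree has depth at most~$n$.
A node is determined by its depth and by the positions of the accepting branches on the path to it from the root.\qed
\end{proof}

\section{The Case $\mathbf{H=sP_2+P_3}$}\label{s-p3}

A graph is $P_3$-free if and only if each of its connected components is a clique.
The next lemma is known.
It is due to Lozin and Mosca~\cite{LM12} for $k=2$; for general~$k$ see~\cite{GLMN25,Lo17}.
We include the short proof.

\begin{lemma}[\cite{GLMN25,Lo17,LM12}]\label{l-family}
Let $k\geq 1$ be fixed.
Given a $kP_3$-free graph~$G$, we can compute in polynomial time a family~${\cal F}(G)$ of vertex sets such that every member induces a $P_3$-free graph and every independent set of~$G$ is contained in some member.
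\end{lemma}

\begin{proof}
We use induction on~$k$.
For $k=1$ take $\{V(G)\}$.
Let $k\geq 2$, let $v_1,\ldots,v_n$ be the vertices of~$G$ and let $G_i=G[\{v_1,\ldots,v_i\}]$.
Starting from ${\cal F}_0=\{\emptyset\}$, we construct a family~${\cal F}_i$ for each~$G_i$.
For every $X\in{\cal F}_{i-1}$, we put $X\cup\{v_i\}$ in~${\cal F}_i$ if this set induces a $P_3$-free graph, and otherwise we put~$X$ in~${\cal F}_i$.
Next, for every set~$P$ that induces a~$P_3$ in~$G_i$, the graph $G_i-N[P]$ is $(k-1)P_3$-free.
We add to~${\cal F}_i$ every union of a member of ${\cal F}(G_i-N[P])$ and an independent subset of~$P$.
All these sets induce $P_3$-free graphs, and each step increases the size of the family by a polynomial amount.

Let~$I$ be an independent set of~$G_i$, let $I'=I\setminus\{v_i\}$ and let $X\in{\cal F}_{i-1}$ contain~$I'$.
We may assume that $v_i\in I$ and that $G[X\cup\{v_i\}]$ is not $P_3$-free.
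It suffices to find a set~$P$ that induces a~$P_3$ in~$G_i$ and is anti-complete to $I\setminus P$.
Suppose that some connected component of~$G[X]$ contains a neighbour~$u$ of~$v_i$ and a vertex $u'\in I'$.
This component is a clique, so~$u'$ is the only neighbour of~$u$ in~$I'$, and we take $P=\{v_i,u,u'\}$.
Otherwise~$I'$ avoids the connected component of $G[X\cup\{v_i\}]$ that contains~$v_i$, and we take any induced~$P_3$ of that component.\qed
\end{proof}

\begin{theorem}\label{t-p3}
For every $s\geq 1$, {\sc Weighted Subset Vertex Cover} can be solved in polynomial time on $(sP_2+P_3)$-free graphs.
\end{theorem}

\begin{proof}
Let~$G$ be an $(sP_2+P_3)$-free graph on~$n$ vertices.
As~$G[T]$ is $(s+1)P_3$-free, we can apply Lemma~\ref{l-family} to it.
Then $\opt(G)$ is the maximum of $\opt(G-(T\setminus X))$ over all $X\in{\cal F}(G[T])$.
Hence we may assume that every connected component of~$G[T]$ is a clique.
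Let~$M$ be the set of non-terminals that are mixed on at least one of these cliques.
We return the larger of the values found in the following two steps.

\step{1}{Compute the maximum weight of a $T$-independent set that avoids~$M$.}
In $G-M$, all vertices of a connected component of~$G[T]$ have the same closed neighbourhood.
We keep one vertex of maximum weight from each component and apply Lemma~\ref{l-bip}.

\step{2}{Compute the maximum weight of a $T$-independent set that meets~$M$.}
For each $u\in M$ we compute $w(u)+\opt(G-C(u))$.
Let~$u$ be mixed on the connected component~$K$ of~$G[T]$.
Then~$u$ and two vertices of~$K$ induce a~$P_3$.
Hence at most $s-1$ other connected components of~$G[T]$ contain two non-neighbours of~$u$.
So at most~$s$ connected components of $G[T\setminus N(u)]$ have more than one vertex.
As they are cliques, we try all of the at most~$n^s$ ways of keeping just one vertex from each, and apply Lemma~\ref{l-bip}.\qed
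\end{proof}

\section{The Case $\mathbf{H=P_6}$}\label{s-p6}

Our algorithm branches on a graph with~$n$ vertices, and it measures the induced subgraphs that it meets against this original number~$n$.
Therefore, in the definitions and lemmas below, $n$ is a fixed integer and~$G$ is a graph on \emph{at most}~$n$ vertices.

A set of vertices is \emph{large} if it has more than~$n/2$ elements.
Any two large subsets of~$V(G)$ intersect.
For a terminal edge~$e$, we let~$B_e$ be the unique large connected component of $G-N[e]$, if there is one.
We say that~$e$ is
\begin{itemize}
\item \emph{central} if $G-N[e]$ has no large connected component;
\item \emph{bad} if~$B_e$ exists and some vertex of~$N(B_e)$ is mixed on~$e$; and
\item \emph{good} otherwise.
\end{itemize}
Note that $N(B_e)\subseteq N(e)$.
Hence, if~$e$ is good, then~$N(B_e)$ is complete to~$e$.

We deal with the three types in turn.
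For central edges we use the path-counting argument of Pilipczuk, Pilipczuk and Rz\k{a}\.{z}ewski~\cite{PPR21}.
For vertices~$a$ and~$b$, let $p_G(a,b)$ be the number of induced paths from~$a$ to~$b$ in~$G$, where $p_G(a,a)=1$.
We define
\[
\Phi(G)=\sum_{(a,b)\in V(G)^2}\big\lceil \log (1+p_G(a,b))\big\rceil .
\]
Deleting vertices does not increase~$\Phi$.
If~$G$ is $P_6$-free, then an induced path has at most three internal vertices.
In that case $p_G(a,b)\leq n^3$, so $\Phi(G)\leq n^2(2+3\log n)$, and~$\Phi(G)$ can be computed in polynomial time.

\begin{lemma}\label{l-central}
Suppose that~$G$ has a connected component with more than~$3n/4$ vertices and a central edge~$e$.
Then $\Phi(G-C(v))\leq \Phi(G)-3n^2/32$ for some $v\in e$.
\end{lemma}

\begin{proof}
Let~$D$ be this connected component.
Call a pair $(a,b)\in D^2$ \emph{separated} if no connected component of $G-N[e]$ contains both~$a$ and~$b$.
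As~$e$ is central, for every $a\in D$ there are more than~$n/4$ vertices $b\in D$ such that $(a,b)$ is separated.
So there are more than $3n^2/16$ separated pairs.

If $(a,b)$ is separated, then $p_G(a,b)\geq 1$ and every path from~$a$ to~$b$ meets~$N[e]$.
Hence there is a vertex $v\in e$ such that, for at least half of the separated pairs $(a,b)$, the set~$N[v]$ meets at least half of the induced paths from~$a$ to~$b$.
As $v\in T$, we have $C(v)=N[v]$.
The number $\lceil\log(1+p)\rceil$ is the number of binary digits of a positive integer~$p$, so it drops by at least~$1$ when~$p$ is replaced by an integer between~$0$ and~$p/2$.
The lemma follows.\qed
\end{proof}

The next lemma is the reason why our approach works for~$P_6$ but not for~$P_7$.

\begin{lemma}\label{l-bad}
Suppose that~$G$ is $P_6$-free and has $b\geq 1$ bad edges.
Then some vertex of~$G$ hits at least~$b/16$ bad edges.
\end{lemma}

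\begin{proof}
For every bad edge~$e$, the set~$B_e$ contains more than half of the vertices of~$G$.
Hence there is a vertex~$z$ and a set~${\cal E}$ of at least~$b/2$ bad edges such that $z\in B_e$ for all $e\in{\cal E}$.
In particular, $z$ hits no edge of~${\cal E}$.

Let $e\in{\cal E}$.
Choose a vertex $u_e\in N(B_e)$ that is mixed on~$e$, and write $e=x_ey_e$, where~$u_e$ is adjacent to~$x_e$ and not to~$y_e$.
Take a shortest path from~$u_e$ to~$z$ in $G[B_e\cup\{u_e\}]$ and put $y_e,x_e$ in front of it.
As~$e$ is anti-complete to~$B_e$, we obtain an induced path
\[
P_e=y_e\,x_e\,u_e\cdots z.
\]
This path has at most five vertices, so the set $A_e=V(P_e)\setminus\{z\}$ has at most four.

We claim that for all $e,f\in{\cal E}$, a vertex of~$A_e$ hits~$f$ or a vertex of~$A_f$ hits~$e$.
Suppose not.
Then~$V(P_e)$ is disjoint from and anti-complete to~$f$, and~$V(P_f)$ is disjoint from and anti-complete to~$e$.
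Let
\[
R=(V(P_e)\setminus e)\cup (V(P_f)\setminus f).
\]
This set is disjoint from $e\cup f$, and it is connected, as both of its parts induce paths that contain~$z$.
The only edge between~$e$ and $R\cup f$ is~$x_eu_e$, and the only edge between~$f$ and $R\cup e$ is~$x_fu_f$.
Moreover, $u_e\neq u_f$, since~$u_e$ hits~$e$ and~$u_f$ does not.
Hence a shortest path from~$u_e$ to~$u_f$ in~$G[R]$ extends to an induced path
\[
y_e\,x_e\,u_e\cdots u_f\,x_f\,y_f
\]
on at least six vertices.
This contradiction proves the claim.

By the claim, there are at least $|{\cal E}|^2/2$ pairs $(e,f)\in{\cal E}^2$ such that a vertex of~$A_e$ hits~$f$.
So, for some~$e$, the vertices of~$A_e$ together hit at least $|{\cal E}|/2$ bad edges.
One of them hits at least $|{\cal E}|/8\geq b/16$ bad edges.\qed
\end{proof}

For good edges we need a replacement operation.
It is in the spirit of the weight transfer used for clique separators~\cite{Ta85}, but here the separator may induce any graph.

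\begin{lemma}\label{l-replace}
Let~$F$ be a weighted graph.
Let~$Q$ and~$S$ be disjoint vertex sets with $N_F(Q)\subseteq S$, and let $K\subseteq Q$ be complete to~$S$.
Let~$F'$ be obtained from $F-K$ by adding a new vertex with neighbourhood~$S$ and weight
\[
\delta=\alpha(F[Q])-\alpha(F[Q\setminus K]).
\]
Then $\delta\geq 0$ and $\alpha(F')=\alpha(F)$.
\end{lemma}

\begin{proof}
Clearly $\delta\geq 0$.
An independent set of~$F$ or~$F'$ that meets~$S$ contains neither a vertex of~$K$ nor the new vertex.
Hence the independent sets that meet~$S$ are the same in both graphs.
Let $R=V(F)\setminus(Q\cup S)$.
As~$Q$ is anti-complete to~$R$ and the new vertex is isolated in $F'-S$, we also have
\[
\alpha(F'-S)=\delta+\alpha(F[Q\setminus K])+\alpha(F[R])=\alpha(F[Q])+\alpha(F[R])=\alpha(F-S).
\]
This proves the lemma.\qed
\end{proof}

\begin{lemma}\label{l-good}
Suppose that every terminal edge of~$G$ is good.
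Then we can find in polynomial time at most~$n$ induced subgraphs of~$G$, each on fewer than~$n/2$ vertices, such that $\opt(G)$ can be computed in polynomial time from their values of~$\opt$.
\end{lemma}

\begin{proof}
Let $K_1,\ldots,K_r$ be the connected components of~$G[T]$ with at least two vertices, so $r\leq n/2$.
For each~$i$, choose an edge~$e$ of~$G[K_i]$ for which~$|B_e|$ is minimum, and let $B_i=B_e$ and $S_i=N(B_i)$.
We number the components so that $|B_1|\leq\cdots\leq|B_r|$.
We will repeatedly use the fact that a connected set that meets~$B_i$ and avoids~$S_i$ is contained in~$B_i$.

\clm{1}{For every~$i$, the set~$S_i$ contains no terminals, $K_i$ is disjoint from $B_i\cup S_i$, and~$K_i$ is complete to~$S_i$.}
Let $e=xy$ be the edge chosen for~$K_i$.
As~$e$ is good, $S_i$ is complete to~$e$.
Suppose that~$S_i$ contains a terminal~$t$.
Then~$xt$ is an edge of~$G[K_i]$.
The connected set~$B_{xt}$ avoids~$N[x]$, and so it avoids~$S_i$.
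It also meets~$B_i$, as both sets are large.
Hence $B_{xt}\subseteq B_i$.
The inclusion is strict, because~$t$ has a neighbour in~$B_i$.
This contradicts the choice of~$e$.

Thus~$S_i$ contains no terminals.
The connected set~$K_i$ therefore avoids~$S_i$, and as $x\notin B_i$, it also avoids~$B_i$.
Consequently~$K_i$ is anti-complete to~$B_i$, and $B_i\subseteq B_f$ for every edge~$f$ of~$G[K_i]$.
Suppose that some $u\in S_i$ is not complete to~$K_i$.
As~$u$ is adjacent to~$x$, it is mixed on some edge~$f$ of~$G[K_i]$.
As~$u$ has a neighbour in $B_i\subseteq B_f$, the edge~$f$ is bad, a contradiction.
This proves Claim~1.

\clm{2}{If $i<j$, then $S_i\subseteq B_j\cup S_j$.}
By Claim~1, the set~$K_i$ avoids~$S_j$, and $S_i\subseteq N(K_i)$.
If~$K_i$ meets~$B_j$, then $K_i\subseteq B_j$, so $S_i\subseteq N[B_j]=B_j\cup S_j$.
Otherwise~$K_i$ avoids~$N[B_j]$.
Then~$B_j$ avoids~$N(K_i)$, and so it avoids~$S_i$.
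As~$B_j$ meets~$B_i$, we get $B_j\subseteq B_i$.
Since $|B_i|\leq|B_j|$, this means that $B_i=B_j$ and $S_i=S_j$.
This proves Claim~2.

\medskip
For $j=1,\ldots,r$ we define
\begin{align*}
Q_j&=V(G)\setminus(B_j\cup S_j\cup K_1\cup\cdots\cup K_{j-1}),\\
\delta_j&=\opt(G[Q_j])-\opt(G[Q_j\setminus K_j]).
\end{align*}
The graphs $G[Q_j]$ and $G[Q_j\setminus K_j]$ are the induced subgraphs in the statement of the lemma.
There are $2r\leq n$ of them, and $|Q_j|<n/2$ because~$B_j$ is large.

Let $F_0=G_T$.
For $j=1,\ldots,r$, let~$F_j$ be obtained from $F_{j-1}-K_j$ by adding a new vertex~$k_j$ with neighbourhood~$S_j$ and weight~$\delta_j$.
This is well defined, as only terminals are ever deleted and~$S_j$ contains none.

We check that Lemma~\ref{l-replace} applies to~$F_{j-1}$ and the sets $Q_j$, $S_j$ and~$K_j$.
By Claim~1, we have $K_j\subseteq Q_j$.
Moreover, $K_j$ is complete to~$S_j$ in~$G$, and hence in~$F_{j-1}$, as $K_j\subseteq T$.
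A vertex of~$F_{j-1}$ outside $Q_j\cup S_j$ either belongs to~$B_j$ or is a vertex~$k_i$ with $i<j$.
In the first case it has no neighbour in~$Q_j$ by the definition of~$S_j$, and in the second case it has none by Claim~2.
Finally, $F_{j-1}[Q_j]$ is the conflict graph of~$G[Q_j]$ with its original weights, so~$\delta_j$ is the weight required by Lemma~\ref{l-replace}.

We conclude that $\opt(G)=\alpha(F_0)=\cdots=\alpha(F_r)$.
The graph~$F_r$ is bipartite.
One partition class consists of the non-terminals of~$G$, and the other consists of $k_1,\ldots,k_r$ and the isolated vertices of~$G[T]$.
Hence~$\alpha(F_r)$ can be computed in polynomial time.\qed
\end{proof}

We can now give our algorithm.

\begin{theorem}\label{t-p6}
{\sc Weighted Subset Vertex Cover} can be solved in $n^{O(\log^2 n)}$ time on $P_6$-free graphs with~$n$ vertices.
\end{theorem}

\begin{proof}
We describe a recursive procedure that computes $\opt(G_0)$ for a $P_6$-free graph~$G_0$ on~$n$ vertices.
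The case $n\leq 1$ is trivial, so let $n\geq 2$.
We build a branching tree with root~$G_0$.
Throughout this tree, large sets are defined with respect to~$n$, whereas a recursive call uses the number of vertices of its own input.
At a node with graph~$G$, we perform the first of the following four steps that applies.

\step{1}{Every connected component of~$G$ has at most~$3n/4$ vertices.}
The node is a leaf.
We call the procedure on each connected component and add up the results.

\step{2}{The graph~$G$ has a central edge.}
We branch on a vertex~$v$ with $\Phi(G-C(v))\leq\Phi(G)-3n^2/32$.
As Step~1 does not apply, such a vertex exists by Lemma~\ref{l-central}.

\step{3}{The graph~$G$ has a bad edge.}
We branch on a vertex that hits at least a sixteenth of the bad edges.
Such a vertex exists by Lemma~\ref{l-bad}.

\step{4}{Every terminal edge of~$G$ is good.}
The node is a leaf.
We call the procedure on each of the induced subgraphs given by Lemma~\ref{l-good}, and we use that lemma to compute $\opt(G)$.

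\medskip
One of the steps always applies, and every recursive call is made on a smaller induced subgraph of~$G_0$, which is again $P_6$-free.
Hence the procedure is correct.

To bound the running time, consider a path from the root of the branching tree.
Along this path~$\Phi$ never increases, and initially it is at most $n^2(2+3\log n)$.
So $O(\log n)$ vertices are accepted in Step~2.

The number of bad edges never increases either.
Indeed, let~$e$ be bad in an induced subgraph~$G'$ of~$G$.
The large connected component of $G'-N_{G'}[e]$ is contained in a large connected component of $G-N_G[e]$, so the same mixed vertex shows that~$e$ is bad in~$G$.
Initially there are fewer than~$n^2$ bad edges, and accepting a vertex in Step~3 destroys at least a sixteenth of those that remain.
So $O(\log n)$ vertices are accepted in Step~3 as well.

By Lemma~\ref{l-tree}, the tree has $n^{O(\log n)}$ nodes.
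At each node we spend polynomial time and make at most~$n$ recursive calls, each on a graph with at most~$3n/4$ vertices.
Thus the worst-case running time~$t(n)$ on graphs with at most~$n$ vertices satisfies
\[
t(n)\leq n^{O(\log n)}\big(1+t(\lfloor 3n/4\rfloor)\big).
\]
The recursion has depth $O(\log n)$, and so $t(n)=n^{O(\log^2 n)}$.\qed
\end{proof}

\section{The Case $\mathbf{H=sP_2+P_6}$}\label{s-sp2p6}

We reduce this case to the previous one by a further round of branching.

\begin{lemma}\label{l-sp2}
Let $s\geq 1$ and let~$G$ be an $(sP_2+P_6)$-free graph with~$m$ terminal edges.
If~$G$ has an induced~$P_6$, then some vertex hits at least $m/(2s+4)$ terminal edges.
\end{lemma}

\begin{proof}
Let~$W$ induce an $rP_2+P_6$, where $r\geq 0$ is as large as possible.
Then $r\leq s-1$, so $|W|\leq 2s+4$.
By the choice of~$r$, the graph $G-N[W]$ has no edges.
Hence every terminal edge is hit by a vertex of~$W$.\qed
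\end{proof}

\begin{theorem}\label{t-sp2p6}
For every $s\geq 0$, {\sc Weighted Subset Vertex Cover} can be solved in $n^{O(\log^2 n)}$ time on $(sP_2+P_6)$-free graphs with~$n$ vertices.
\end{theorem}

\begin{proof}
By Theorem~\ref{t-p6} we may assume that $s\geq 1$.
As long as the current graph has both a terminal edge and an induced~$P_6$, we branch on a vertex that hits as many terminal edges as possible.
By Lemma~\ref{l-sp2}, accepting it destroys at least a $1/(2s+4)$ fraction of the terminal edges.
So $O(s\log n)$ vertices are accepted along each path from the root, and by Lemma~\ref{l-tree} the branching tree has $n^{O(s\log n)}$ nodes.
At a leaf, the graph has no terminal edges or is $P_6$-free, and we apply Lemma~\ref{l-bip} or Theorem~\ref{t-p6}, respectively.\qed
\end{proof}

\noindent
Theorem~\ref{t-main} now follows.
If~$H$ is an induced subgraph of $sP_2+P_6$, then every $H$-free graph is $(sP_2+P_6)$-free, and we apply Theorem~\ref{t-sp2p6}.
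For every other graph~$H$, we saw in Section~\ref{s-forest} that Theorem~\ref{t-hard} applies.

\section{Conclusions}\label{s-con}

We showed that {\sc Subset Vertex Cover} on $H$-free graphs, with or without weights, is quasi-polynomial-time solvable whenever~$H$ is a $2P_3$-free linear forest.
All other cases are \NP-complete, so this completes the classification into quasi-polynomial-time solvable and \NP-complete cases.

For the first of the three open families in Table~\ref{t-table} we obtained a polynomial-time algorithm, as $rP_1+sP_2+P_3$ is an induced subgraph of $(r+s)P_2+P_3$.
For the other two families we do not know whether quasi-polynomial time can be improved to polynomial time.
The smallest cases are $H=P_2+P_4$ and $H=P_5$.
A polynomial-time algorithm for $H=P_6$ would generalize the algorithm of Grzesik, Klimo\v{s}ov\'a, Pilipczuk and Pilipczuk~\cite{GKPP22} for {\sc Vertex Cover} on $P_6$-free graphs.

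Finally, our algorithm uses the edges between non-terminals to choose its branching vertices, although these edges do not affect the answer.
It would be interesting to know whether the same running time can be achieved if only the conflict graph is given, without these edges and without the set~$T$.
This is the {\sc Vertex Cover} problem on \emph{probe} $(sP_2+P_6)$-free graphs.

\end{document}
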